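\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Prob}{\mathscr{P}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\owl}{\mathsf{owl}}

\begin{document}

\title{Weisfeiler-Leman Indistinguishability of Graphons:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
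\maketitle

\begin{abstract}
B\"oker (2023), building on work of Greb\'ik and Rocha (2022), proved that five
ways of comparing two graphons are equivalent. They are phrased in terms of
homomorphism densities of multigraphs of bounded treewidth, the color
distribution of the Weisfeiler-Leman algorithm, Markov operators, and invariant
sub-$\sigma$-algebras. We give a short and self-contained proof of the full
theorem. On the disjoint union of the two spaces of $k$-tuples, the colors and
the homomorphism functions generate the same $\sigma$-algebra. This yields the
characterization by colors and an explicit intertwining operator. The way back
from operators to densities is the equality case of Jensen's inequality. We need
no analysis on the space of colors and no ergodic theorem.
\end{abstract}

\section{Introduction}

\emph{Color refinement} and its generalization to $k$-tuples of vertices, the
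\emph{$k$-dimensional Weisfeiler-Leman algorithm ($k$-WL)}, try to tell two
graphs apart by repeatedly recording which colors occur around each vertex or
tuple. The pairs of graphs on which they fail can also be described by
homomorphism counts, by linear equations, and by stable partitions. Greb\'ik and
Rocha~\cite{GR} carried these descriptions over to graphons for color
refinement, and B\"oker~\cite{Boeker} did so for $k$-WL. Both proofs are long.
Much of their length goes into the space of all colors, an infinite product of
iterated spaces of measures, on which they build a dense algebra of continuous
functions and a canonical model of the graphon.

In this paper, we prove B\"oker's theorem without any construction on that
space. We use only the fact that its Borel sets are generated by evaluating
measures on sets. No result of~\cite{Boeker} is assumed.

\subsection{Finite Graphs}

Color refinement fails to distinguish two graphs exactly when a doubly
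stochastic matrix intertwines their adjacency matrices~\cite{Tinhofer}, when they
have stable partitions with equal parameters~\cite{RSU}, and when every tree has
equally many homomorphisms to both~\cite{Dvorak,DGR}. For the \emph{oblivious}
variant of $k$-WL, which is the one considered here, trees are replaced by graphs
of treewidth at most $k-1$~\cite{Dvorak,DGR}, and the matrix equation by a system
of Sherali-Adams type~\cite{AM,GO}.

Two ideas from the finite theory guide our proof. The first is the common
practice of running the algorithm on both graphs at once and checking that every
color class is split evenly between them. The second is the approach of Grohe,
Rattan, and Seppelt~\cite{GRS}, who obtain intertwining matrices by matching up
vectors of homomorphism counts that have the same inner products.

\subsection{Graphons and Homomorphism Densities}

Fix a standard Borel space $(X,\cB)$ with a Borel probability measure $\mu$,
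which may have atoms. A \emph{graphon} is a symmetric Borel function
$W\colon X\times X\to[0,1]$; see~\cite{Lovasz} for background. Our multigraphs
are finite and have no loops. The \emph{homomorphism density} of a multigraph
$F$ in $W$ is
\[
  t(F,W)\coloneqq\int_{X^{V(F)}}\prod_{uv\in E(F)}W(y_u,y_v)\,d\mu^{\otimes V(F)}(\bar y),
\]
with one factor for each of several parallel edges. A \emph{tree decomposition}
of $F$ assigns a \emph{bag} of vertices of $F$ to every node of a finite tree.
Each edge of $F$ has to lie within a bag, and the nodes whose bags contain a
given vertex have to form a non-empty subtree. The \emph{treewidth} of $F$ is at
most $k-1$ if this is possible with bags of size at most $k$.

\subsection{Weisfeiler-Leman Indistinguishability of Graphons}
\label{sec:statement}

We recall the notions from~\cite{Boeker} that occur in the theorem. Fix
$k\ge1$, let $\lambda\coloneqq\mu^{\otimes k}$, and write $L^2$ for the real
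Hilbert space $L^2(X^k,\lambda)$. For $\bar x\in X^k$, the tuple $\bar x[y/j]$
has $y$ in place of $x_j$.

Let $\Prob(M)$ be the space of Borel probability measures on a compact
metrizable space $M$, with the weak topology. The spaces of colors are
\[
  \MM^k_0\coloneqq[0,1]^{\binom{[k]}{2}},\qquad
  \MM^k_{n+1}\coloneqq\MM^k_n\times\Prob(\MM^k_n)^k,\qquad
  \MM^k\coloneqq\MM^k_0\times\prod_{n\ge0}\Prob(\MM^k_n)^k.
\]
For a graphon $W$, the colorings $\owl^k_{W,n}\colon X^k\to\MM^k_n$ are given by
$\owl^k_{W,0}(\bar x)\coloneqq(W(x_i,x_j))_{ij}$ and
\begin{equation}\label{eq:owl}
  \owl^k_{W,n+1}(\bar x)\coloneqq
  \Bigl(\owl^k_{W,n}(\bar x),\,
  \bigl(B\mapsto\mu\{y\mid\owl^k_{W,n}(\bar x[y/j])\in B\}\bigr)_{j\in[k]}\Bigr).
\end{equation}
These colors are the initial segments of a single element $\owl^k_W(\bar x)$ of
$\MM^k$. The \emph{$k$-WL distribution} $\nu^k_W$ is the push-forward of
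$\lambda$ under $\owl^k_W$. Measurability is checked in Lemma~\ref{le:colors}.

The family $\TT^k_W$ consists of the following operators on $L^2$, for
$i\ne j$ in $[k]$ and for $j\in[k]$, respectively:
\begin{equation}\label{eq:operators}
  (A^W_{ij}f)(\bar x)\coloneqq W(x_i,x_j)f(\bar x),\qquad
  (N_jf)(\bar x)\coloneqq\int_X f(\bar x[y/j])\,d\mu(y).
\end{equation}
All of them are self-adjoint contractions, since $A^W_{ij}$ multiplies by a
function into $[0,1]$ and $N_j$ is the orthogonal projection onto the functions
that do not depend on $x_j$. Equations between families are read member by
member. For a permutation $\pi$ of $[k]$, let
$(T_\pi f)(\bar x)\coloneqq f(x_{\pi(1)},\dots,x_{\pi(k)})$, so that
$T_\pi^*=T_{\pi^{-1}}$.

A sub-$\sigma$-algebra $\cC$ of $\cB^{\otimes k}$ is \emph{relatively complete}
if it contains all Borel $\lambda$-null sets. We then write
$L^2(\cC)\subseteq L^2$ for the closed subspace of $\cC$-measurable functions,
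and we call $\cC$ \emph{$W$-invariant} if every operator in $\TT^k_W$ maps
$L^2(\cC)$ into itself. The minimum $W$-invariant relatively complete
sub-$\sigma$-algebra is denoted by $\cC^k_W$; it exists by
Lemma~\ref{le:minimum}. The quotient space $X^k/\cC$ and the quotient operators
$T/\cC$ are described in Section~\ref{sec:quotients}.

A bounded linear operator $S$ between the $L^2$-spaces of two probability spaces
is a \emph{Markov operator} if $Sf\ge0$ whenever $f\ge0$, $S\one=\one$, and
$S^*\one=\one$. It is a \emph{Markov isomorphism} if it is also a surjective
isometry. An operator is \emph{permutation invariant} if it commutes with all
$T_\pi$ or, in the case of quotient spaces, intertwines the quotients of every
$T_\pi$.

\begin{theorem}[B\"oker~\cite{Boeker}]\label{th:main}
For $k\ge1$ and graphons $U,W\colon X\times X\to[0,1]$, the following statements
are equivalent.
\begin{enumerate}
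\item\label{i:hom} Every multigraph $F$ of treewidth at most $k-1$ satisfies
  $t(F,U)=t(F,W)$.
\item\label{i:nu} $\nu^k_U=\nu^k_W$.
\item\label{i:min} Some Markov isomorphism
  $R\colon L^2(X^k/\cC^k_W)\to L^2(X^k/\cC^k_U)$ satisfies
  $\TT^k_U/\cC^k_U\circ R=R\circ\TT^k_W/\cC^k_W$.
\item\label{i:markov} Some Markov operator $S\colon L^2\to L^2$ satisfies
  $\TT^k_U\circ S=S\circ\TT^k_W$.
\item\label{i:some} For some $U$-invariant $\cC$ and some $W$-invariant $\cD$,
  both relatively complete, there is a Markov isomorphism
  $R\colon L^2(X^k/\cD)\to L^2(X^k/\cC)$ with
  $\TT^k_U/\cC\circ R=R\circ\TT^k_W/\cD$.
\end{enumerate}
They remain equivalent if $R$ in~(\ref{i:min}) or $S$ in~(\ref{i:markov}) is
required to be permutation invariant.
\end{theorem}

\subsection{Overview and Further Remarks}

Section~\ref{sec:prelim} contains two standard lemmas. In Section~\ref{sec:hom},
we introduce the set $\cH$ of homomorphism functions on the disjoint union of two
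copies of $X^k$, one for $U$ and one for $W$. A function on this union is a pair
$f=(f_U,f_W)$. Section~\ref{sec:WL} then proves the theorem as follows.
\begin{itemize}
\item (\ref{i:hom})$\iff$(\ref{i:nu}): The set $\cH$ and the coloring generate
  the same $\sigma$-algebra $\Sigma$. Both statements say that the measures on
  the two copies agree on $\Sigma$.
\item (\ref{i:hom})$\implies$(\ref{i:min}): The isomorphism is
  $f_W\mapsto f_U$ for $\Sigma$-measurable $f$.
\item (\ref{i:min})$\implies$(\ref{i:some})$\implies$(\ref{i:markov}): The first
  step is trivial. For the second, we compose with a conditional expectation, as
  in~\cite{GR,Boeker}.
\item (\ref{i:markov})$\implies$(\ref{i:hom}): The bounded pairs with $Sf_W=f_U$
  and $S^*f_U=f_W$ form an algebra, and this algebra includes $\cH$.
\end{itemize}

The proof in~\cite{Boeker} is the only earlier proof of the whole theorem that we
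know of; Herbst and Jegelka~\cite{HJ} extend the equivalence of (\ref{i:hom})
and~(\ref{i:nu}) to graphons with vertex signals. B\"oker proves
(\ref{i:hom})$\implies$(\ref{i:nu}) by defining homomorphism functions on every
$\MM^k_n$ and applying the Stone-Weierstrass and Portmanteau theorems level by
level. For (\ref{i:nu})$\implies$(\ref{i:min}), he develops abstract $k$-WL
distributions, using Kolmogorov's consistency theorem, and transports the
operators and the permutations to $\MM^k$. For
(\ref{i:markov})$\implies$(\ref{i:some}), he uses the mean ergodic theorem. None
of these steps occurs below. His approach does yield more, namely that
convergence of densities is equivalent to weak convergence of $k$-WL
distributions. We treat neither this nor his variant for simple graphs.

Our ingredients have precedents. The functions in $\cH$, and the insight that
their closure under products is decisive, come from~\cite{GR,Boeker}. The
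correspondence with treewidth in Lemma~\ref{le:treewidth} is well known,
cf.~\cite{Dvorak,GRS,Boeker}. Monotone class arguments like that of
Lemma~\ref{le:colors} were used for hierarchies of beliefs by Heifetz and
Samet~\cite{HS} and for bisimulation of Markov processes by Danos, Desharnais,
Laviolette, and Panangaden~\cite{DDLP}. Lemma~\ref{le:squares} is a commutative
case of the multiplicative domain argument of Choi~\cite{Choi}, and it plays the
role that a lemma of Tinhofer~\cite{Tinhofer} on doubly stochastic matrices has
in~\cite{GRS}. Our contribution is to combine these ideas into a direct proof.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Measurable Spaces}
\label{sec:measurable}

We write $\sigma(\cdot)$ for the $\sigma$-algebra generated by a map or a set of
maps. For compact metrizable $M$, the space $\Prob(M)$ is compact metrizable, and
its Borel $\sigma$-algebra is generated by the maps $\nu\mapsto\nu(B)$ for Borel
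sets $B\subseteq M$~\cite[Theorems 17.22 and 17.24]{Kechris}. The Borel
$\sigma$-algebra of a countable product of such spaces is the product
$\sigma$-algebra.

By \emph{bounded convergence}, we mean pointwise convergence of a uniformly
bounded sequence. The next lemma is the functional monotone class
theorem~\cite[Theorem I.21]{DM}. We include its proof for completeness.

\begin{lemma}\label{le:monotone}
Let $\cK$ be a set of functions $Z\to[0,1]$ that contains $\one$ and is closed
under products. If a vector space $\cV\supseteq\cK$ of bounded functions on $Z$
is closed under bounded convergence, then it contains every bounded
$\sigma(\cK)$-measurable function.
\end{lemma}
\begin{proof}
The space $\cV$ contains all polynomials in members of $\cK$. On $[0,1]$, the
indicator of $(c,\infty)$ is a bounded limit of polynomials by Weierstrass's
theorem. So $\cV$ contains the indicator of every set
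$\{f_1>c_1,\dots,f_m>c_m\}$ with $f_i\in\cK$. These sets are closed under
intersections and generate $\sigma(\cK)$, while the sets with indicator in $\cV$
form a Dynkin system. By Dynkin's theorem, $\cV$ contains all simple
$\sigma(\cK)$-measurable functions, and hence their bounded limits.
\end{proof}

\subsection{Markov Operators}

The adjoint of a Markov operator $S$ is again a Markov operator, because
$\langle S^*f,g\rangle=\langle f,Sg\rangle\ge0$ for all $f,g\ge0$.

\begin{lemma}\label{le:squares}
Let $S$ be a Markov operator on $L^2$, and let $f,g$ be bounded with $Sg=f$ and
$S^*f=g$. Then $S(g^2)=f^2$ and $S^*(f^2)=g^2$.
\end{lemma}
\begin{proof}
For every rational $c$, we have $g^2\ge2cg-c^2$ and therefore
$S(g^2)\ge2cf-c^2$ almost everywhere. The supremum over $c$ gives Jensen's
inequality $S(g^2)\ge f^2$. Its two sides have the same integral:
\[
  \langle S(g^2),\one\rangle=\langle g,g\rangle=\langle S^*f,g\rangle
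  =\langle f,Sg\rangle=\langle f,f\rangle.
\]
Hence they are equal. The second claim is the first one applied to $S^*$.
\end{proof}

\subsection{Quotient Spaces and Quotient Operators}
\label{sec:quotients}

Let $\cC$ be relatively complete. The \emph{quotient space} $X^k/\cC$ is a
standard Borel probability space with a measure-preserving map
$q\colon X^k\to X^k/\cC$ such that $I_\cC f\coloneqq f\circ q$ is an isometry of
$L^2(X^k/\cC)$ onto $L^2(\cC)$~\cite[Theorem E.1]{GR}. For an operator $T$ on
$L^2$, one sets $T/\cC\coloneqq I_\cC^*TI_\cC$.

Quotient spaces are needed only to state Theorem~\ref{th:main}. The map $I_\cC$
and its inverse preserve inner products, the order, and $\one$, so we identify
$L^2(X^k/\cC)$ with $L^2(\cC)$ from now on. If $T$ maps $L^2(\cC)$ into itself,
then $T/\cC$ becomes the restriction of $T$ to $L^2(\cC)$.

The conditional expectation $E_\cC$ is the orthogonal projection onto
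$L^2(\cC)$, and it is a Markov operator. If both $T$ and $T^*$ map $L^2(\cC)$
into itself, then $T$ also preserves the orthogonal complement of $L^2(\cC)$ and
thus commutes with $E_\cC$.

\section{Homomorphism Functions}
\label{sec:hom}

\subsection{The Disjoint Union}

Fix graphons $U$ and $W$, and let $Z=Z_U\sqcup Z_W$ consist of two copies of
$X^k$. We write $f_U$ and $f_W$ for the restrictions of a function $f$ on $Z$.
Functions on $Z$ are defined at every point. We pass to equality almost
everywhere only when we regard $f_U$ or $f_W$ as an element of $L^2$.

For $i\ne j$, let $a_{ij}$ be the function that equals $U(x_i,x_j)$ on $Z_U$ and
$W(x_i,x_j)$ on $Z_W$. The formulas for $N_j$ and $T_\pi$, applied on each copy,
turn bounded Borel functions on $Z$ into bounded Borel functions. We call a
bounded Borel function $f$ \emph{balanced} if
$\int f_U\,d\lambda=\int f_W\,d\lambda$.

\begin{definition}\label{def:H}
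Let $\cH$ be the smallest set of Borel functions $Z\to[0,1]$ that contains
$\one$ and all $a_{ij}$ and is closed under products and all $N_j$. Let
$\Sigma\coloneqq\sigma(\cH)$, and let $\cA$ be the algebra of bounded
$\Sigma$-measurable functions.
\end{definition}

\subsection{Labeled Graphs}

A \emph{labeled graph} $(F,c)$ is a multigraph $F$ with an injection
$c\colon B\to[k]$ defined on a set $B\subseteq V(F)$. Its \emph{homomorphism
function} $h_{F,c}$ is given on $Z_W$ by
\[
  \bar x\mapsto\int_{X^{V(F)\setminus B}}\prod_{uv\in E(F)}W(y_u,y_v)
  \,d\mu^{\otimes V(F)\setminus B}(\bar y),
  \qquad\text{where } y_v\coloneqq x_{c(v)}\text{ for }v\in B,
\]
and on $Z_U$ by the same formula with $U$. Fubini's theorem gives three rules.
\begin{itemize}
\item \emph{Integration.} The integrals of $h_{F,c}$ over $Z_U$ and $Z_W$ are
  $t(F,U)$ and $t(F,W)$.
\item \emph{Unlabeling.} Applying $N_j$ to $h_{F,c}$ removes the label $j$ from
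  its vertex. It has no effect if this label is unused.
\item \emph{Gluing.} We have $h_{F_1,c_1}\cdot h_{F_2,c_2}=h_{F,c}$, where
  $(F,c)$ arises from the disjoint union by identifying equally labeled vertices
  and keeping all edges.
\end{itemize}
We call $(F,c)$ \emph{admissible} if $B$ is a bag of a tree decomposition of $F$
whose bags have size at most $k$. Thus $F$ has an admissible labeling if and only
if its treewidth is at most $k-1$.

\begin{lemma}\label{le:treewidth}
The set $\cH$ consists exactly of the homomorphism functions of admissible
labeled graphs.
\end{lemma}
\begin{proof}
A single labeled vertex gives $\one$, and an edge with labels $i$ and $j$ gives
$a_{ij}$. Unlabeling preserves admissibility: attach a leaf with the smaller bag
to the node of $B$. So does gluing: join the two distinguished nodes through a
new node whose bag is the set of all labeled vertices. Hence every member of
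$\cH$ has the claimed form.

Conversely, let $(F,c)$ be admissible, with $B$ the bag at a node $r$ of the
tree. We show $h_{F,c}\in\cH$ by induction on the number of nodes. If $r$ is the
only node, then $h_{F,c}=\prod_{uv\in E(F)}a_{c(u)c(v)}$. Otherwise, let $r'$ be
a neighbor of $r$, with bag $B'$. Deleting the edge $rr'$ leaves two trees, the
first containing $r$ and the second containing $r'$. Assign every edge of $F$ to
one of these trees that has a bag containing it. Then the trees decompose
multigraphs $F_1$ and $F_2$ that partition the edges of $F$, cover its vertices,
and have exactly the vertices of $B\cap B'$ in common. Since $|B'|\le k$, the
restriction of $c$ to $B\cap B'$ extends to an injection $c'\colon B'\to[k]$.
Unlabeling and gluing yield
\[
  h_{F,c}=h_{F_1,c}\cdot\Bigl(\prod_{v\in B'\setminus B}N_{c'(v)}\Bigr)h_{F_2,c'},
\]
and both $h_{F_1,c}$ and $h_{F_2,c'}$ lie in $\cH$ by induction.
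\end{proof}

\begin{corollary}\label{co:balanced}
The set $\cH$ is closed under every $T_\pi$. Moreover, Statement~(\ref{i:hom})
of Theorem~\ref{th:main} holds if and only if all functions in $\cH$ are
balanced, and this holds if and only if all functions in $\cA$ are balanced.
\end{corollary}
\begin{proof}
The first claim follows from $T_\pi h_{F,c}=h_{F,\pi\circ c}$, and the first
equivalence from the integration rule. The balanced functions form a vector
space that is closed under bounded convergence, so Lemma~\ref{le:monotone} gives
the second equivalence.
\end{proof}

\section{Weisfeiler-Leman and Graphons}
\label{sec:WL}

We now express the minimum invariant sub-$\sigma$-algebras and the colorings in
terms of $\cH$. Neither of the two lemmas assumes any relation between $U$
and~$W$.

\subsection{The Minimum \texorpdfstring{$W$}{W}-Invariant
Sub-\texorpdfstring{$\sigma$}{sigma}-Algebra}

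\begin{lemma}\label{le:minimum}
The sub-$\sigma$-algebra $\cC^k_W$ exists. Both $\{f_W\mid f\in\cA\}$ and the
linear span of $\{h_W\mid h\in\cH\}$ are dense subspaces of $L^2(\cC^k_W)$. The
same holds for $U$.
\end{lemma}
\begin{proof}
Let $\cC$ be the smallest relatively complete sub-$\sigma$-algebra that makes
all $h_W$ with $h\in\cH$ measurable. Up to null sets, its members are the sets
$A\cap Z_W$ with $A\in\Sigma$. Hence the functions $f_W$ with $f\in\cA$ are dense
in $L^2(\cC)$. By Lemma~\ref{le:monotone} and dominated convergence, each of them
lies in the closed span of the $h_W$. This closed span is therefore $L^2(\cC)$.

Since $A^W_{ij}h_W=(a_{ij}h)_W$ and $N_jh_W=(N_jh)_W$, the operators in
$\TT^k_W$ preserve the span and thus its closure. So $\cC$ is $W$-invariant. If
$\cD$ is $W$-invariant as well, then $\one$ and $(a_{ij})_W=A^W_{ij}\one$ are
$\cD$-measurable, and products and the $N_j$ preserve $\cD$-measurability of
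bounded functions. Hence every $h_W$ is $\cD$-measurable, that is,
$\cC\subseteq\cD$.
\end{proof}

\begin{remark}
In~\cite{Boeker}, $\cC^k_W$ is also built up in stages: first the functions
$A^W_{ij}\one$ are made measurable, and then, repeatedly, all $N_jg$ with $g$
measurable at the previous stage. This gives the same $\sigma$-algebra, as every
stage is included in $\cC$ and every $h_W$ becomes measurable at some stage.
\end{remark}

\subsection{The Mapping \texorpdfstring{$\owl$}{owl}}

Let $\owl_n\colon Z\to\MM^k_n$ be equal to $\owl^k_{U,n}$ on $Z_U$ and to
$\owl^k_{W,n}$ on $Z_W$. Define $\owl\colon Z\to\MM^k$ in the same way. The next
lemma is the core of the proof.

\begin{lemma}\label{le:colors}
The maps $\owl_n$ and $\owl$ are well defined and Borel, and
$\sigma(\owl)=\Sigma$.
\end{lemma}
\begin{proof}
We first show that $N_j\cA\subseteq\cA$. The bounded Borel functions $f$ with
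$N_jf\in\cA$ form a vector space that includes $\cH$. It is closed under bounded
convergence by the dominated convergence theorem, applied at each point of $Z$.
By Lemma~\ref{le:monotone}, it includes $\cA$.

Next, we prove $\Sigma_n\coloneqq\sigma(\owl_n)\subseteq\Sigma$ by induction. The
$\sigma$-algebra $\Sigma_0$ is generated by the $a_{ij}$, which lie in $\cH$. If
$\Sigma_n\subseteq\Sigma$, then $\owl_n$ is Borel and~\eqref{eq:owl} makes sense.
The $j$th measure that~\eqref{eq:owl} appends at a point $z\in Z$ gives the mass
$N_j(\one_B\circ\owl_n)(z)$ to a Borel set $B\subseteq\MM^k_n$. By
Section~\ref{sec:measurable}, this means that
\begin{equation}\label{eq:step}
  \Sigma_{n+1}\text{ is generated by }\Sigma_n
  \text{ and the functions }N_j\one_A\text{ with }A\in\Sigma_n,\ j\in[k].
\end{equation}
These functions lie in $\cA$ by the first paragraph, so
$\Sigma_{n+1}\subseteq\Sigma$. The $\Sigma_n$ together generate $\sigma(\owl)$,
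and we get $\sigma(\owl)\subseteq\Sigma$.

Conversely, \eqref{eq:step} and approximation by simple functions show that
$N_jf$ is $\Sigma_{n+1}$-measurable whenever $f$ is bounded and
$\Sigma_n$-measurable. So the set of bounded functions that are
$\Sigma_n$-measurable for some $n$ is closed under all $N_j$. It is also closed
under products and contains $\one$ and the $a_{ij}$. Hence it includes $\cH$,
and $\Sigma\subseteq\sigma(\owl)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\begin{proof}
(\ref{i:hom})$\iff$(\ref{i:nu}):
By Lemma~\ref{le:colors}, the members of $\Sigma$ are the sets $\owl^{-1}(B)$
with $B\subseteq\MM^k$ Borel. The indicator of such a set is balanced exactly
when $\nu^k_U(B)=\nu^k_W(B)$. So (\ref{i:nu}) says that all indicators in $\cA$
are balanced or, equivalently, that all functions in $\cA$ are. By
Corollary~\ref{co:balanced}, this is (\ref{i:hom}).

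\medskip
(\ref{i:hom})$\implies$(\ref{i:min}), with $R$ permutation invariant:
For $f\in\cA$, the function $f^2$ is balanced by Corollary~\ref{co:balanced},
which means that $\|f_U\|_2=\|f_W\|_2$. Hence
\[
  Rf_W\coloneqq f_U\qquad(f\in\cA)
\]
is a well-defined linear isometry. By Lemma~\ref{le:minimum}, it extends to a
surjective isometry $R\colon L^2(\cC^k_W)\to L^2(\cC^k_U)$. We have $R\one=\one$
and $R^*\one=R^{-1}\one=\one$. As $\cA$ is closed under absolute values,
$R|g|=|Rg|$ holds for all $g=f_W$ with $f\in\cA$, and by continuity for all
$g\in L^2(\cC^k_W)$. Thus $g\ge0$ implies $Rg\ge0$, and $R$ is a Markov
isomorphism.

For $h\in\cH$, the functions $a_{ij}h$, $N_jh$, and $T_\pi h$ lie in $\cH$. The
definition of $R$ therefore gives
\[
  RA^W_{ij}h_W=A^U_{ij}Rh_W,\qquad
  RN_jh_W=N_jRh_W,\qquad
  RT_\pi h_W=T_\pi Rh_W.
\]
By the density statement in Lemma~\ref{le:minimum}, every $T_\pi$ preserves
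$L^2(\cC^k_W)$ and $L^2(\cC^k_U)$, and the three identities hold on all of
$L^2(\cC^k_W)$.

\medskip
(\ref{i:min})$\implies$(\ref{i:some}):
Take $\cC=\cC^k_U$ and $\cD=\cC^k_W$.

\medskip
(\ref{i:some})$\implies$(\ref{i:markov}):
Let $S\coloneqq RE_\cD$, viewed as an operator on $L^2$. It is a composition of
Markov operators and hence a Markov operator. Let $T\in\TT^k_U$ and
$T'\in\TT^k_W$ be corresponding members. Since $T'$ is self-adjoint and preserves
$L^2(\cD)$, it commutes with $E_\cD$, and
\[
  TS=TRE_\cD=RT'E_\cD=RE_\cD T'=ST'.
\]
For the isomorphism $R$ constructed from (\ref{i:hom}), the same computation
applies to $T=T'=T_\pi$, because $T_\pi$ and $T_\pi^*=T_{\pi^{-1}}$ both preserve
$L^2(\cC^k_W)$. So (\ref{i:hom}) also yields a permutation-invariant $S$.

\medskip
(\ref{i:markov})$\implies$(\ref{i:hom}):
Taking adjoints in (\ref{i:markov}) gives $S^*\circ\TT^k_U=\TT^k_W\circ S^*$.
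Let $\cV$ be the vector space of bounded Borel functions $f$ on $Z$ with
\[
  Sf_W=f_U\qquad\text{and}\qquad S^*f_U=f_W.
\]
It contains $\one$. By the two intertwining relations, it is closed under all
$N_j$ and under multiplication by the $a_{ij}$, so it contains the $a_{ij}$. By
Lemma~\ref{le:squares}, it is closed under squares, and hence under products
because $4fg=(f+g)^2-(f-g)^2$. Therefore $\cH\subseteq\cV$. Every $f\in\cV$ is
balanced, since
\[
  \langle f_U,\one\rangle=\langle Sf_W,\one\rangle
  =\langle f_W,S^*\one\rangle=\langle f_W,\one\rangle.
\]
Corollary~\ref{co:balanced} now gives (\ref{i:hom}).
\end{proof}

The last step also shows that the intertwining operators have no freedom on the
minimum invariant sub-$\sigma$-algebra.

\begin{corollary}
If the statements of Theorem~\ref{th:main} hold, then the isomorphism $R$
in~(\ref{i:min}) is unique, and in particular it is always permutation invariant.
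Every $S$ as in~(\ref{i:markov}) agrees with $R$ on $L^2(\cC^k_W)$.
\end{corollary}
\begin{proof}
We have seen that every such $S$ satisfies $Sh_W=h_U$ for all $h\in\cH$. By
Lemma~\ref{le:minimum}, this determines $S$ on $L^2(\cC^k_W)$. Every $R$ as
in~(\ref{i:min}) is the restriction of such an operator, namely
$RE_{\cC^k_W}$.
\end{proof}

\end{document}
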